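\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Qm}{\mathcal{Q}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Ym}{\mathcal{Y}}
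\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Mmt}{\widetilde{\Mm}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Overgroups and Enumerative Problems]{Overgroups, Irreducibility and Galois Groups\\ of Intersections in Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study intersections of general translates of prime divisors in a homogeneous space $G/H$ of a connected algebraic group. The divisors may be singular and $G/H$ need not be complete. We prove a Bertini theorem for such intersections, count their irreducible components, and show that in dimension zero the Galois group is the full symmetric group. The only obstructions are subgroups containing $H$, finite coverings of $G/H$, and developable divisors. The last do not exist if $G$ is semisimple without factors of type $\mathsf A_1$, $\mathsf A_2$, $\mathsf B_2$. For spherical $H$, we read off the first two obstructions from the Luna datum.
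\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

All varieties and groups are defined over $\C$. Irreducible sets are nonempty, and a \emph{general} point is a point of a suitable dense Zariski open subset.

Let $G$ be a connected algebraic group, $H \subseteq G$ a closed subgroup, and $X = G/H$. The basic object of enumerative geometry on $X$ is the intersection
\begin{equation}
\label{eq:int}
g_1Z_1 \cap \ldots \cap g_kZ_k
\end{equation}
of general translates of subvarieties $Z_i \subseteq X$. By Kleiman's theorem \cite{Kleiman}, it is empty or of the expected dimension. If $X$ is spherical, the ring of conditions of De Concini and Procesi \cite{DP} computes its class. Two further questions arise: whether \eqref{eq:int} is irreducible, and, if it is finite, how its points are permuted when the $g_i$ vary. We treat both questions for divisors $Z_i$, in terms of the set $\Hm_H$ of closed subgroups of $G$ containing $H$. For spherical $H$ this set was determined by Hofscheier \cite{Hofscheier}, following Knop \cite{Knop}, so that our criteria become combinatorial.

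The closest earlier results concern general Laurent polynomials with prescribed supports. Khovanskii \cite{Khovanskii} counted the components of their zero sets, and Esterov \cite{Esterov} proved that reduced irreducible square systems have symmetric Galois group. Wreath products arise for non-reduced systems \cite{EsterovLang}. Nonemptiness for linear systems, in particular on spherical homogeneous spaces, is treated in \cite{KK,Monin}. For translates, irreducibility and connectedness theorems are known for abelian varieties \cite{Debarre}, flag varieties \cite{Perrin} and subtori \cite{Zannier}; see also \cite{KL}. Galois groups have been studied for particular problems, such as conics tangent to five conics \cite{Harris} and Schubert problems \cite{SW}. The difficulty in general is that the translates of a divisor do not form a linear system, and that components of \eqref{eq:int} can escape to infinity or collide along the singularities of the $Z_i$.

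\subsection{Preliminaries}

We write $n = \dim X$, $o = eH$ and $\Pi = \pi_1(X)$. For a prime divisor $Z \subseteq X$ with smooth locus $Z_\sm$, let $\Pi_Z \subseteq \Pi$ be the image of $\pi_1(Z_\sm)$. It is defined up to conjugation.

\begin{defn}
Let $Z \subseteq X$ be a prime divisor.
\begin{enumerate}
\item $Z$ \emph{descends} to $G/\Ht$, where $\Ht \in \Hm_H$, if it is the preimage of a subset of $G/\Ht$. The largest such $\Ht$ is denoted by $H_Z$.
\item $Z$ is \emph{unsplit} if $\Pi_Z = \Pi$. This is automatic if $X$ is simply connected.
\item The \emph{Gauss image} $\Gamma_Z \subseteq \Pd(T_o^*X)$ is the closure of the set of conormal lines at $o$ of those translates $gZ$ which have $o$ as a smooth point. We call $Z$ \emph{developable} if $\dim \Gamma_Z \le 1$.
\end{enumerate}
\end{defn}

Fix prime divisors $Z_1, \ldots, Z_k \subseteq X$, not necessarily distinct. For $\Ht \in \Hm_H$, let $k(\Ht)$ be the number of indices $i$ such that $Z_i$ descends to $G/\Ht$. We have the incidence variety
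\[
I = \{ (x, g) \in X \times G^k : x \in g_1Z_1 \cap \ldots \cap g_kZ_k \}
\]
with its projection $q \colon I \to G^k$. If $k = n$, the points of a general fiber of $q$ are called \emph{solutions}, and the \emph{Galois group} is the monodromy group of $q$ acting on them.

\subsection{Main Results}

\begin{thm}
\label{thm:bertini}
Let $g_1, \ldots, g_k \in G$ be general.
\begin{enumerate}
\item The intersection \eqref{eq:int} is nonempty if and only if $k(\Ht) \le \dim G/\Ht$ for all $\Ht \in \Hm_H$.
\item Assume that $k(\Ht) < \dim G/\Ht$ for all $\Ht \in \Hm_H \setminus \{G\}$, and that no curve is the Gauss image of $Z_i$ for two indices $i$. If all $Z_i$ are unsplit, then \eqref{eq:int} is irreducible. More generally, so is its preimage under any given dominant morphism $f \colon Y \to X$ from an irreducible variety.
\end{enumerate}
\end{thm}

Part (1) is an easy analogue of the criterion in \cite{KK}. The substance lies in part (2), which also yields the number of components for divisors that split.

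\begin{cor}
\label{cor:count}
Let $H$ be connected, and keep the assumptions of Theorem \ref{thm:bertini}~(2), except that the $Z_i$ need not be unsplit. Then the irreducible components of \eqref{eq:int} are in bijection with the orbits of $\Pi$ on $\Pi/\Pi_{Z_1} \times \ldots \times \Pi/\Pi_{Z_k}$.
\end{cor}

\begin{thm}
\label{thm:galois}
Let $k = n \ge 3$. Assume that all $Z_i$ are unsplit, that $Z_i$ is developable for at most one $i$, and that
\[
k(\Ht) < \dim G/\Ht \quad \text{for all } \Ht \in \Hm_H \text{ with } 0 < \dim G/\Ht < n .
\]
Then $H$ has finite index in $\Hh = H_{Z_1} \cap \ldots \cap H_{Z_n}$, and there are $d \cdot [\Hh : H]$ solutions for some $d \ge 1$.
\begin{enumerate}
\item If $\Hh = H$, the Galois group is the symmetric group $\Sym_d$.
\item More generally, let $H$ be normal in $\Hh$, as it is if $H$ is connected or spherical, and put $F = \Hh/H$. Then there is a subgroup $[F,F] \subseteq F_0 \subseteq F$ such that the Galois group is
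\[
\{ (f_1, \ldots, f_d; \sigma) \in F \wr \Sym_d : f_1 \cdots f_d \in F_0 \} .
\]
\end{enumerate}
\end{thm}

Some condition on the Gauss images is necessary (see Example \ref{ex:conics}), but for reductive groups it matters only in low rank.

\begin{prop}
\label{prop:developable}
Let $G$ be a semiabelian variety, or a reductive group without simple factors of type $\mathsf A_1$, $\mathsf A_2$, $\mathsf B_2$. A prime divisor $Z$ with irreducible preimage in $G$ is developable if and only if $\dim G/H_Z \le 2$. If moreover $G$ is semisimple, this never happens.
\end{prop}

For these groups, the condition on Gauss images in Theorem \ref{thm:bertini}~(2) therefore follows from the other assumptions. In the following case, only the containment relations remain.

\begin{cor}
\label{cor:sc}
Let $G$ be simply connected and semisimple without factors of type $\mathsf A_1$, $\mathsf A_2$, $\mathsf B_2$, and let $H$ be connected. Let $Z_1, \ldots, Z_k$ be arbitrary prime divisors such that $k(\Ht) < \dim G/\Ht$ whenever $0 < \dim G/\Ht < n$. If $k < n$, then \eqref{eq:int} is irreducible. If $k = n$, the Galois group is as in Theorem \ref{thm:galois}. In particular, it is symmetric unless all $Z_i$ descend to a common $G/\Ht$ with $\Ht \neq H$.
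\end{cor}

\begin{rem}
If $k(\Ht) = \dim G/\Ht > 0$, the divisors which descend define an enumerative problem on $G/\Ht$, and \eqref{eq:int} is partitioned according to the solutions of that problem. The strict inequalities exclude exactly this decomposition. We do not determine the subgroup $F_0$, and we do not treat Galois groups with two or more developable divisors. In particular, Harris' theorem on conics is not a special case of Theorem \ref{thm:galois}.
\end{rem}

\subsection{Organization of the Paper}

Section \ref{sec:gen} collects facts on Gauss images and completions, and contains the proof of Proposition \ref{prop:developable}. In Section \ref{sec:overview}, we reduce the theorems to four propositions. These are proved in Sections \ref{sec:linear}, \ref{sec:step} and \ref{sec:monodromy}. Section \ref{sec:spherical} translates the hypotheses into Luna data and gives examples.

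\section{Generalities}
\label{sec:gen}

We put $N = \dim G$, write $\pi \colon G \to X$ for the projection, and identify $T_o^*X$ with $\hf^\perp \subseteq \gf^*$.

\subsection{The Dual Divisor}

For a prime divisor $Z \subseteq X$, let
\[
Z^* = \{ g \in G : o \in gZ \} = \pi^{-1}(Z)^{-1} .
\]
Then $ao \in gZ$ if and only if $g \in aZ^*$, and $H_Z = \{ h \in G : hZ^* = Z^* \}$. For a smooth point $b \in Z^*$, let $\gamma(b) \in \Pd(\gf^*)$ be the annihilator of $(T_bZ^*)b^{-1} \subseteq \gf$. As $\pi^{-1}(bZ) = (Z^*b^{-1})^{-1}$, this is the conormal line of $bZ$ at $o$. Hence $\Gamma_Z$ is the closure of the image of $\gamma$.

\begin{lemma}
\label{lem:dual}
Let $Z \subseteq X$ be a prime divisor.
\begin{enumerate}
\item The linear span of $\Gamma_Z$ in $\gf^*$ is $\hf_Z^\perp$, where $\hf_Z$ is the Lie algebra of $H_Z$.
\item $Z$ is unsplit if and only if $Z^*$ is irreducible and $\pi_1(Z^*_\sm) \to \pi_1(G)$ is surjective.
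\item If $Z^*$ is irreducible and $\dim G/H_Z \ge 2$, then $Z^*$ lies in no coset of a proper closed subgroup, and $\Pi_Z$ has finite index in $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A vector $v \in \gf$ is annihilated by $\Gamma_Z$ if and only if its right invariant vector field is tangent to $Z^*$, i.e., $v \in \hf_Z$.

(2) The set $\Pi/\Pi_Z$ is the set of components of the homotopy fiber of $Z_\sm \to X$. As $\pi$ is a fibration, $\pi^{-1}(Z_\sm) \to G$ has the same homotopy fiber.

(3) A prime divisor in a coset of a proper closed subgroup is itself a coset, and then $H_Z$ has codimension $1$. This gives the first claim. It follows that the hypersurfaces $Z^*b^{-1}$, $b \in Z^*$, do not all coincide, so that $Z^*_\sm \times Z^*_\sm \to G$, $(b', b) \mapsto b'b^{-1}$ is dominant. The image of the fundamental group under a dominant morphism of smooth irreducible varieties has finite index. Here this image is that of $\pi_1(Z^*_\sm)$, and we conclude as in (2).
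\end{proof}

Let $A = Z^*$ be irreducible, and let $\Lambda \subseteq T^*G$ be the conormal bundle of $A_\sm$, a Lagrangian submanifold. Let $\mu, \mu' \colon T^*G \to \gf^*$ be the trivializations by right and by left translation. Up to sign, they are the moment maps of the left and the right action of $G$, respectively. The closure of $\mu(\Lambda)$ is the cone over $\Gamma_Z$. The closure of $\mu'(\Lambda)$ is the cone over a variety $\Gamma'_Z$, which is the Gauss image of $A$ viewed as a divisor in the homogeneous space $G$.

\begin{lemma}
\label{lem:leftright}
We have $\dim \Gamma'_Z = \dim \Gamma_Z$.
\end{lemma}
\begin{proof}
At a point of $\Lambda$, let $L$ be the tangent space of $\Lambda$ and $K = \ker d\mu$. Then $\dim K = N$, and $\ker d\mu'$ is the symplectic complement $K^\perp$. From $(L \cap K)^\perp = L + K^\perp$, we get $\dim (L \cap K) = \dim (L \cap K^\perp)$. So $\mu|_\Lambda$ and $\mu'|_\Lambda$ have the same rank.
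\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:developable}]
If $\dim G/H_Z \le 2$, then $Z$ is developable by Lemma \ref{lem:dual}~(1). Conversely, assume that the cone $C$ over $\Gamma_Z$ has dimension at most $2$. Let $\lambda \in \Lambda$ be general, $\xi = \mu(\lambda)$ and $\nf = (T_\xi C)^\perp \subseteq \gf$. For $v \in \nf$, the differential of $\langle \mu, v \rangle$ vanishes on $T_\lambda \Lambda$, so the vector field of $v$ is tangent to $\Lambda$ at $\lambda$. Therefore $\langle \xi, [\nf, \nf] \rangle = 0$. As $\nf$ has codimension at most $2$, the coadjoint orbit of $\xi$ has dimension at most $4$.

Nonzero orbits in a simple Lie algebra have dimension at least $2h^\vee - 2$, where $h^\vee$ is the dual Coxeter number. This is at least $6$ outside the three excluded types. Hence $\xi$ annihilates $[\gf, \gf]$, which is impossible for semisimple $G$. In general, $[G,G] \subseteq H_Z$ by Lemma \ref{lem:dual}~(1), and we may assume that $G$ is semiabelian.

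Now $\mu$ is $G$-invariant, so $\nf$ is tangent to the fiber $\Lambda \cap \mu^{-1}(\xi)$. This fiber has dimension $N - \dim C = \dim \nf$, so it is locally a coset of $\exp \nf$. Hence $\nf$ is the Lie algebra of a closed subgroup. There are only countably many such subalgebras, and thus $\nf$ does not depend on $\xi$. As $\xi \in T_\xi C = \nf^\perp$, the span of $C$ has dimension at most $2$.
\end{proof}

\subsection{Completions}

The next lemma is a simple case of the good compactifications of \cite{DP}, and it does not require sphericity.

\begin{lemma}
\label{lem:completion}
Given prime divisors $Z_1, \ldots, Z_k \subseteq X$, there is a smooth projective equivariant completion $\ol X$ in which none of the closures $\ol{Z_i}$ contains a $G$-orbit.
\end{lemma}
\begin{proof}
Every homogeneous space has a projective equivariant completion \cite[Section 5.2]{Brion}, which we may take smooth by equivariant resolution. The ideal sheaf $\sum_{g \in G} \mathcal O(-g\ol{Z_1})$ is $G$-stable and trivial on $X$. On its blow-up, the pullback of $\ol{Z_1}$ is the sum of the exceptional divisor and an effective divisor whose translates have no common point. The latter contains the closure of $Z_1$, which therefore contains no orbit. This property persists under further equivariant modifications. We resolve, and repeat with the other divisors.
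\end{proof}

\section{Overview of the Proofs of the Main Theorems}
\label{sec:overview}

We write $A_i$, $H_i$, $\gamma_i$, $\Gamma_i$ for $Z_i^*$, $H_{Z_i}$, the map $\gamma$ of $Z_i$, and $\Gamma_{Z_i}$. For $J \subseteq [k] = \{1, \ldots, k\}$, let $H_J = \bigcap_{j \in J} H_j$, and let $V_J \subseteq \gf^*$ be the span of the $\Gamma_j$ with $j \in J$. By Lemma \ref{lem:dual}~(1),
\[
r(J) \coloneqq \dim V_J = \dim G/H_J .
\]
The inequalities of Theorem \ref{thm:bertini}~(1) say that $r(J) \ge |J|$ for all $J$. Those of part (2) say that $r(J) > |J|$ for all $J \neq \emptyset$. Those of Theorem \ref{thm:galois} say that $r(J) > |J|$ for $\emptyset \neq J \neq [n]$, and then $r([n]) = n$.

The map $G \times A_1 \times \ldots \times A_k \to I$, $(a, b) \mapsto (ao, ab)$ is a principal $H$-bundle. Let $b_i \in A_i$ be smooth points, and trivialize $T^*G^k$ by right translations. Differentiating $(a,b) \mapsto ab$ shows that the image of $dq$ at $(o, b)$ has the annihilator
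\begin{equation}
\label{eq:dq}
\{ (\xi_1, \ldots, \xi_k) : \xi_i \in \gamma_i(b_i), \ \xi_1 + \ldots + \xi_k = 0 \} .
\end{equation}

We use \emph{Rado's theorem} \cite{Rado}: subsets $C_1, \ldots, C_k$ of a vector space have linearly independent representatives if and only if any $m$ of them span a space of dimension at least $m$, for every $m$. Theorem \ref{thm:bertini} rests on the following two statements, proved in Sections \ref{sec:linear} and \ref{sec:step}. The empty set is considered to have infinite codimension.

\begin{prop}
\label{prop:linear}
Let $\Gamma_1, \ldots, \Gamma_k \subseteq \Pd(\gf^*)$ be irreducible closed subsets with $r(J) > |J|$ for all $J \neq \emptyset$, no two of which are the same curve.
\begin{enumerate}
\item The linearly dependent tuples form a subset of codimension at least $2$ in $\Gamma_1 \times \ldots \times \Gamma_k$.
\item After renumbering the $\Gamma_i$, the following holds. Let $Q \subseteq \gf^*$ be a subspace of dimension $1$, or a subspace of $V_{\{k\}}$ of dimension $2$. Then the span of a general tuple in $\Gamma_1 \times \ldots \times \Gamma_{k-1}$ meets $Q$ trivially.
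\end{enumerate}
\end{prop}

For a morphism $f \colon Y \to G$ and a smooth point $y \in Y$, let $W_y \subseteq \gf^*$ be the annihilator of $f(y)^{-1}df(T_yY)$.

\begin{prop}
\label{prop:step}
Let $Z \subseteq G$ be an unsplit prime divisor with $\dim G/H_Z \ge 2$. There is a finite set $\Qm$, consisting of $1$-dimensional subspaces of $\gf^*$ and $2$-dimensional subspaces of $\hf_Z^\perp$, with the following property. Let $f \colon Y \to G$ be a morphism from an irreducible variety such that, for general $y \in Y$,
\begin{enumerate}
\item[(a)] $\Pd(W_y) \cap \Gamma_Z$ has codimension at least $2$ in $\Gamma_Z$, and
\item[(b)] $W_y \cap Q = 0$ for all $Q \in \Qm$.
\end{enumerate}
Then $f^{-1}(gZ)$ is irreducible for general $g \in G$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:bertini}]
(1) By generic smoothness and \eqref{eq:dq}, $q$ is dominant if and only if the lines $\gamma_i(b_i)$ are independent for some $b$. This is the tangent space criterion familiar from Schubert calculus \cite{Belkale}. Now apply Rado's theorem.

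(2) We replace $X$ by $G$, the $Z_i$ by their preimages, and $Y$ by an irreducible component of $Y \times_X G$. Such a component surjects onto $Y$ and dominates $G$. The $A_i$ do not change, so the hypotheses are preserved by Lemma \ref{lem:dual}. We use induction on $k$, the case $k = 0$ being trivial.

Number the divisors as in Proposition \ref{prop:linear}~(2), and let $\Qm$ be the set attached to $Z_k$. For general $g_1, \ldots, g_{k-1}$, the variety $Y' = f^{-1}(\bigcap_{j<k} g_jZ_j)$ is irreducible by induction. Via $b_j = f(y)^{-1}g_j$, the total space of this family is the irreducible variety $Y \times A_1 \times \ldots \times A_{k-1}$. So a general point $y \in Y'$ gives a general point $(y, b)$ of this product. Then $f$ is smooth at $y$, the lines $\gamma_j(b_j)$ are independent, and their span is the space $W_y$ of $f|_{Y'}$. The two parts of Proposition \ref{prop:linear} give (a) and (b). By Proposition \ref{prop:step}, $Y' \cap f^{-1}(g_kZ_k)$ is irreducible for general $g_k$. Since irreducibility of fibers is a constructible condition, the claim follows.
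\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The $A_i$ are irreducible because $H$ is connected. By Lemma \ref{lem:dual}~(3), there is a normal subgroup $\Pi' \subseteq \Pi$ of finite index contained in all $\Pi_{Z_i}$. The corresponding covering $X' \to X$ is homogeneous under a finite covering group of $G$, which commutes with the deck transformations. The components of the preimage of $Z_i$ are indexed by $\Pi/\Pi_{Z_i}$. Each of them is unsplit, and its dual divisor maps onto $A_i$, so its Gauss image is $\Gamma_i$. By Theorem \ref{thm:bertini}, every choice of one component for each $i$ gives an irreducible general intersection. By Kleiman's theorem, these intersections are distinct and of equal dimension. They are thus the components of the preimage of \eqref{eq:int}, and the components of \eqref{eq:int} are their $\Pi$-orbits.
\end{proof}

For Theorem \ref{thm:galois}, we follow the scheme of Harris \cite{Harris}: we prove double transitivity and find a transposition. The next two statements are proved in Section \ref{sec:monodromy} under the hypotheses of Theorem \ref{thm:galois}. Here $d$ is the number of solutions of the problem on $G/\Hh$.

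\begin{prop}
\label{prop:pairs}
The Galois group is transitive on the ordered pairs of solutions with distinct images in $G/\Hh$. For general $g \in G^n$, such a pair is a general point of $X \times X$.
\end{prop}

\begin{prop}
\label{prop:fold}
Assume that $\Hh = H$ and $d \ge 2$. Let $\ol X$ be as in Lemma \ref{lem:completion}, and let $\ol I \subseteq \ol X \times G^n$ be the closure of $I$. There is a point $b \in G^n$ whose fiber in $\ol I$ is contained in $I$, such that $q$ is a local isomorphism at all points of this fiber but one. At the remaining point, $q$ is given in local analytic coordinates by $(t_1, t_2, \ldots) \mapsto (t_1^2, t_2, \ldots)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
As $r([n]) = n$, the quotient $\Hh/H$ is finite, and $d \ge 1$ by Theorem \ref{thm:bertini}~(1). The Galois group is transitive because $I$ is irreducible, which settles the case $d = 1$. Let $d \ge 2$.

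(1) Since $\ol I \to G^n$ is proper, the local monodromy at the point $b$ of Proposition \ref{prop:fold} is a transposition. By Proposition \ref{prop:pairs}, the Galois group contains all transpositions.

(2) The solutions form $d$ free $F$-orbits, and the Galois group commutes with $F$, so it lies in $F \wr \Sym_d$. For solutions $x, y$ in distinct orbits, let $\tau_{x,y}$ exchange $xf$ with $yf$ for all $f \in F$ and fix all other solutions. We apply Proposition \ref{prop:fold} on $G/\Hh$, where the divisors have the same $A_i$. Since $X \to G/\Hh$ is a finite covering, the local monodromy on $X$ is some $\tau_{x,y}$. By Proposition \ref{prop:pairs}, the Galois group contains all $\tau_{x,y}$.

The group generated by these contains $\Sym_d$ and all elements $(f, f^{-1}, 1, \ldots, 1)$. Multiplying those for $f$, $f'$ and $(ff')^{-1}$ gives $(1, f^{-1}f'^{-1}ff', 1, \ldots, 1)$. So the Galois group contains the kernel of the product homomorphism $F \wr \Sym_d \to F/[F,F]$, and is the preimage of a subgroup $F_0/[F,F]$.
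\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sc}]
Here $X$ is simply connected, and no prime divisor is developable by Proposition \ref{prop:developable}. In particular $n \ge 3$, and the two theorems apply.
\end{proof}

\section{Dependent Conormal Lines}
\label{sec:linear}

In this section, we prove Proposition \ref{prop:linear}. Let $C_j \subseteq \gf^*$ be the cone over $\Gamma_j$, and write $V_j = V_{\{j\}}$. Let $Q \subseteq \gf^*$ be a subspace and $K \subseteq [k]$. By Rado's theorem in $\gf^*/Q$, general elements of the cones $C_j$, $j \in K$, are independent modulo $Q$ as soon as
\begin{equation}
\label{eq:rado}
r(J) - \dim (Q \cap V_J) \ge |J| \quad \text{for all } J \subseteq K .
\end{equation}
This always holds if $\dim Q \le 1$.

\begin{proof}[Proof of Proposition \ref{prop:linear} (1)]
By the remark above, the dependent locus is a proper subset, and it contains no slice obtained by fixing one coordinate. Suppose that it contains a prime divisor $E$. Then $E$ dominates every $\Gamma_j$. Choose a minimal $J$ such that the coordinates indexed by $J$ are dependent on all of $E$. The image of $E$ in $\prod_{j \in J} \Gamma_j$ is again a prime divisor, so we may assume that $J = [k]$. Then $k \ge 2$, and a general point of $E$ has representatives $\xi_j \neq 0$ with $\sum \xi_j = 0$, unique up to a common factor.

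These tuples of representatives form a variety of dimension $\dim E + 1 = \sum \dim C_j - k$ in a fiber of the addition map $\prod C_j \to \gf^*$. So the differential of that map has rank at most $k$ there. With $T_j = T_{\xi_j}C_j$, we get
\[
\dim U \le k, \quad \text{where } U = T_1 + \ldots + T_k .
\]
A prime divisor in a product of $k$ varieties dominates the product of some $k-1$ of them. So we may assume that $(\xi_1, \ldots, \xi_{k-1})$ is general.

Let $K = \{ j < k : V_j \subseteq U \}$. Start with $V_K \subseteq U$, and add the spaces $T_j$ with $j \in [k-1] \setminus K$ one at a time. We claim that each step raises the dimension by at least $2$. Indeed, $\xi_j$ is general with respect to the space $U'$ obtained before that step. If $T_j$ has dimension at most $1$ modulo $U'$, then the image of $C_j$ in $\gf^*/U'$ is an irreducible cone of dimension at most $1$, hence linear. This gives $V_j \subseteq U' + T_j \subseteq U$, contrary to $j \notin K$. Therefore
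\[
k \ge \dim U \ge r(K) + 2(k - 1 - |K|) .
\]
If $K \neq \emptyset$, then $r(K) > |K|$ forces $K = [k-1]$ and $U = V_K$. Since $\xi_k \in U$ and $E$ dominates $\Gamma_k$, we obtain $r([k]) \le k$, a contradiction. If $K = \emptyset$, then $k = 2$ and $\dim T_j \le 2$. So $\Gamma_1$ and $\Gamma_2$ are curves, and they coincide because $E$ lies in the diagonal. This is excluded as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear} (2)]
Call $J$ \emph{critical} if $r(J) = |J| + 1$. By \eqref{eq:rado}, it suffices to find an index $i$ such that $\dim (V_i \cap V_J) \le 1$ for all critical $J$ not containing $i$. If there is no critical set, any $i$ will do. Otherwise, take $i$ in a minimal critical set $J_0$. For critical $J \not\ni i$, we have
\[
r(J_0 \cap J) \le \dim (V_{J_0} \cap V_J) = r(J_0) + r(J) - r(J_0 \cup J) \le |J_0 \cap J| + 1 .
\]
If $J_0 \cap J$ were nonempty, it would be a critical proper subset of $J_0$. So it is empty, and $\dim (V_{J_0} \cap V_J) \le 1$.
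\end{proof}

\section{Intersecting with One Translate}
\label{sec:step}

In this section, we prove Proposition \ref{prop:step}. The components of $f^{-1}(gZ)$ are parametrized by a finite cover of $G$, and the main task is to show that this cover is unramified.

\subsection{Curves Avoiding the Ramification}

Let $\ol G$ be a smooth projective completion of $G$, equivariant for left translations. Let $p \colon \ol S \to \ol G$ be a finite surjective morphism from a normal irreducible variety, and put $S = p^{-1}(G)$. Let $\Rm \subseteq \ol S$ be the closure of the locus where $S \to G$ is not \'etale. By purity of the branch locus, $\Rm$ is empty or a divisor. Note that $\Rm$ does not record ramification along the boundary. The second half of the following proof uses an idea from Koll\'ar's work on families of curves \cite{Kollar}.

\begin{lemma}
\label{lem:curve}
Let $R_0$ be an irreducible component of $p(\Rm) \cap G$, and put $K = \{ g \in G : R_0g = R_0 \}$. Let $C$ be a smooth irreducible projective curve, and let $\sigma \colon C \to \ol S \setminus \Rm$ be a morphism whose image meets $S$. Then $p\sigma(C) \cap G$ lies in a single coset $aK$.
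\end{lemma}
\begin{proof}
Put $u = p\sigma$ and $C^\circ = \sigma^{-1}(S)$. Every $v \in \gf$ defines a vector field on $\ol G$ tangent to the boundary divisors, which lifts to a rational vector field on $\ol S$. The lift is regular on $S \setminus \Rm$. It is also regular at a general point of a boundary divisor, because there $p$ has the form $t = s^e$ in the normal direction, and $t\partial_t$ lifts to $\frac1e s\partial_s$. By normality, the lift is a derivation of the structure sheaf of $\ol S \setminus \Rm$.

Derivations on a reduced complex space integrate to local flows \cite{Kaup}. As $\sigma(C)$ is compact, the time-one flow is defined on it for all small $v$. So the map $gu \colon C \to \ol G$ lifts to $\ol S$ for all $g$ in an analytic neighborhood of $e$. These lifts are algebraic, since $C$ is projective.

The variety
\[
T = \{ (g, c, s) \in G \times C^\circ \times S : gu(c) = p(s) \} \cong C^\circ \times S
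\]
is normal and irreducible. Hence its general fiber $T_g$ over $G$ is a smooth curve, whose components are permuted transitively by monodromy. In particular, they all have the same degree over $C^\circ$. We have just seen that one of them has degree $1$. As $T_g \to C^\circ$ is finite, $T_g$ is a disjoint union of $\deg p$ copies of $C^\circ$. So every point of $gu(C^\circ)$ has $\deg p$ preimages, and $gu(C^\circ)$ does not meet $R_0$.

This means that $R_0 \times C^\circ \to G$, $(x, c) \mapsto xu(c)^{-1}$ is not dominant. Therefore the hypersurface $R_0u(c)^{-1}$ does not depend on $c$.
\end{proof}

\subsection{The Set $\Qm$}

Put $A = Z^* = Z^{-1}$. By Lemma \ref{lem:completion}, we can choose $\ol G$ such that $\ol A$ contains no orbit. Let $\nu \colon \ol A{}^\nu \to \ol A$ be the normalization and $A^\nu = \nu^{-1}(A)$. For a smooth point $b \in A^\nu$, let $P_b \subseteq \gf^*$ be the annihilator of $d\nu(T_bA^\nu)\nu(b)^{-1}$. Since $H_Z$ acts on $A^\nu$, we have $P_b \subseteq \hf_Z^\perp$.

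Choose a dense open subset $U \subseteq A_\sm \subseteq A^\nu$ on which $\gamma \colon U \to \Gamma_Z$ is flat. The set $\Qm$ consists of the following finitely many subspaces.
\begin{itemize}
\item For each prime divisor $D \subseteq A^\nu \setminus U$, choose a point $b \in D$ at which $A^\nu$ and $D$ are smooth and $\nu|_D$ is an immersion. Then $\dim P_b \le 2$, and we include $P_b$.
\item For each component $D$ of $\ol A \setminus A$ of dimension $N - 2$, the stabilizer $L_D \subseteq G$ of $D$ is a proper subgroup. We include a $1$-dimensional subspace $Q_D$ which annihilates the Lie algebra of $L_D$.
\end{itemize}

\subsection{Proof of Proposition \ref{prop:step}}

The set $f^{-1}(gZ)$ is the fiber over $g$ of the map $Y \times A \to G$, $(y, b) \mapsto f(y)b$. We have to show that this map is dominant and that $\C(G)$ is algebraically closed in $\C(Y \times A)$. So we may assume that $Y$ is smooth and that (a) and (b) hold at every point. Consider
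\[
m \colon Y \times \ol A{}^\nu \to \ol G, \quad (y, b) \mapsto f(y)\nu(b) .
\]
For a smooth point $b \in A^\nu$, the map $m$ is a submersion at $(y,b)$ if and only if $W_y \cap P_b = 0$. By (a), this holds on $U$ outside a subset of codimension at least $2$. By (b), it holds at a general point of every prime divisor in $A^\nu \setminus U$. So for every $y$, the map $m$ is a submersion at $(y, b)$ for all $b$ outside a subset of codimension at least $2$ in $A^\nu$. In particular, $m$ is dominant.

Let $p \colon \ol S \to \ol G$ be the normalization in the algebraic closure of $\C(G)$ in $\C(Y \times A)$. By normality, $m$ lifts to a morphism $\sigma \colon Y \times \ol A{}^\nu \to \ol S$. We write $\sigma_y = \sigma(y, \cdot)$.

\begin{lemma}
\label{lem:codim}
For general $y \in Y$, the set $\sigma_y^{-1}(\Rm)$ has codimension at least $2$ in $\ol A{}^\nu$.
\end{lemma}
\begin{proof}
Let $m$ be a submersion at $(y, b)$, where $b$ is a smooth point of $A^\nu$. Composing a local section of $m$ with $\sigma$ gives a local analytic section of $p$ through $\sigma(y,b)$. As $S$ is normal, and hence locally irreducible, $p$ is a local isomorphism there. So $\sigma_y^{-1}(\Rm)$ contains no prime divisor meeting $A^\nu$.

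There are only finitely many other prime divisors $D' \subseteq \ol A{}^\nu$. Suppose that $\sigma_y(D') \subseteq \Rm$ for all $y$, and let $D = \nu(D')$. Then $f(y)D \subseteq p(\Rm) \setminus G$. The right hand side has dimension at most $N - 2 = \dim D$, so $f(y)D$ is one of its components. As $Y$ is irreducible, $f(y)D$ does not depend on $y$. Thus $f(Y)$ lies in a coset $aL_D$, and $Q_D \subseteq W_y$. This contradicts (b).
\end{proof}

Fix $y$ as in Lemma \ref{lem:codim}, and suppose that $\Rm \neq \emptyset$. Let $K \neq G$ be as in Lemma \ref{lem:curve}. By Lemma \ref{lem:dual}~(3), there are $b, b' \in A_\sm \setminus \sigma_y^{-1}(\Rm)$ with $bK \neq b'K$. There is an irreducible complete curve in $\ol A{}^\nu$ through $b$ and $b'$ which avoids $\sigma_y^{-1}(\Rm)$: blow up the two points and take a general complete intersection of very ample divisors. Lemma \ref{lem:curve}, applied to $\sigma_y$ on the normalization of this curve, gives $f(y)bK = f(y)b'K$, a contradiction.

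So $S \to G$ is \'etale. The map $A_\sm \to G$, $b \mapsto f(y)b$ lifts to $S$, and it is surjective on fundamental groups by Lemma \ref{lem:dual}~(2). Hence $S = G$. \qed

\section{Monodromy of the Solutions}
\label{sec:monodromy}

We assume the hypotheses of Theorem \ref{thm:galois}, and number the divisors such that $Z_2, \ldots, Z_n$ are not developable. Let $\ol X$ be as in Lemma \ref{lem:completion}. For $y \in \ol X$, the set
\[
A_i(y) = \{ g \in G : y \in g\ol{Z_i} \}
\]
is empty or a hypersurface, and we give it the reduced structure. For $a \in G$, we have $A_i(ao) = aA_i$.

\subsection{Pairs of Solutions}

\begin{lemma}
\label{lem:two}
For $i \ge 2$ and general $x, y \in X$, the set $A_i(x) \cap A_i(y)$ is irreducible of dimension $N - 2$.
\end{lemma}
\begin{proof}
View $A_i$ as a divisor in the homogeneous space $G$. It is unsplit by Lemma \ref{lem:dual}~(2). By Lemma \ref{lem:leftright}, its Gauss image has dimension at least $2$, and so spans a space of dimension at least $3$. Thus Theorem \ref{thm:bertini}~(2) applies to two copies of $A_i$.
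\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Let $I_2$ be the set of triples $(x, y, g)$ such that $(x,g), (y,g) \in I$ and $x, y$ have distinct images in $G/\Hh$. The orbits on the pairs in question correspond to the components of $I_2$ which dominate $G^n$. These have dimension $nN$. Let $T$ be such a component.

For a general point of $T$, let $J = \{ i : A_i(x) = A_i(y) \}$. Then $x$ and $y$ have the same image in $G/H_J$, so $J \neq [n]$, and $(x, y)$ varies in a set of dimension at most $2n - r(J)$. Since $g_i \in A_i(x) \cap A_i(y)$, we get
\[
nN \le 2n - r(J) + n(N-2) + |J| .
\]
Hence $J = \emptyset$, and $T$ dominates $X \times X$. This proves the second assertion.

The variety $P = \{ (x, y, g_1) : x, y \in g_1Z_1 \} \cong Z_1 \times Z_1 \times G$ is irreducible of dimension $N + 2n - 2$. The general fibers of $T \to P$ have dimension at most $(n-1)(N-2)$. These two numbers add up to $nN$, so $T$ dominates $P$ with fibers of exactly that dimension. In particular, $P$ dominates $X \times X$. By Lemma \ref{lem:two}, the general fiber of $I_2 \to P$ is irreducible of dimension $(n-1)(N-2)$. So $T$ is unique.
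\end{proof}

\subsection{A Component of the Discriminant}

From now on, let $\Hh = H$ and $d \ge 2$.

\begin{lemma}
\label{lem:direction}
The rational map $\Gamma_1 \times \ldots \times \Gamma_{n-1} \dashrightarrow \Pd(T_oX)$ which sends a tuple to its common kernel is dominant.
\end{lemma}
\begin{proof}
The map is defined by Rado's theorem. Let $T$ be the closure of its image, and let $J$ be the set of $i < n$ such that $\Gamma_i$ annihilates $T$. The fiber over a general $v \in T$ lies in $\prod_{i<n} (\Gamma_i \cap v^\perp)$, which has codimension $n - 1 - |J|$. So $n - 1 - |J| \le \dim T \le n - 1 - r(J)$. Thus $J = \emptyset$ and $\dim T = n - 1$.
\end{proof}

Choose dense open subsets $U_i \subseteq (A_i)_\sm$ on which $\gamma_i \colon U_i \to \Gamma_i$ is flat, and consider the divisor
\begin{equation}
\label{eq:det}
\det(\gamma_1(b_1), \ldots, \gamma_n(b_n)) = 0
\end{equation}
in $U_1 \times \ldots \times U_n$. By Lemma \ref{lem:direction}, its fiber over a general $(b_1, \ldots, b_{n-1})$ is the pullback of a general hyperplane under the nonconstant map $\gamma_n$. This pullback is nonempty and, by Bertini's theorem, reduced. We fix a component $E$ of \eqref{eq:det} which dominates $\prod_{i<n} U_i$. It has multiplicity $1$ and dimension $n(N-1) - 1$.

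\begin{lemma}
\label{lem:E}
For general $b \in E$, any $n-1$ of the lines $\gamma_i(b_i)$ are independent. Moreover, $E$ dominates the product of any $n-1$ of the $U_i$.
\end{lemma}
\begin{proof}
The first claim follows from Proposition \ref{prop:linear}~(1) and flatness. Suppose that $E$ does not dominate $\prod_{j \neq i} U_j$. Then $b_i$ can be varied freely within $E$, so $\Gamma_i$ annihilates the common kernel of the $\gamma_j(b_j)$ with $j \neq i$. By the first claim, this is also the common kernel of $\gamma_1(b_1), \ldots, \gamma_{n-1}(b_{n-1})$. That contradicts Lemma \ref{lem:direction}.
\end{proof}

Let $\Em \subseteq I$ be the closure of $G \cdot (\{o\} \times E)$, and let $\Delta \subseteq G^n$ be the closure of $q(\Em)$. Near $(o, b)$, the variety $I$ is smooth and is defined by equations $\phi_i(g_i^{-1}x) = 0$, where $\phi_i$ is a local equation of $Z_i$. The Jacobian of $q$ is, up to a unit, the determinant of the derivatives of these equations in $x$. For $x = o$, this is \eqref{eq:det}. So $\Em$ is a prime divisor along which the Jacobian of $q$ vanishes to order $1$.

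\begin{lemma}
\label{lem:Delta}
$\Delta$ is a hypersurface in $G^n$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:bertini}, $C = g_1Z_1 \cap \ldots \cap g_{n-1}Z_{n-1}$ is an irreducible curve for general $(g_i) \in G^{n-1}$. The same holds for general $(b_i) \in \prod_{i<n} A_i$, since the diagonal translates of this product are dense in $G^{n-1}$.

Suppose that $q$ contracts $\Em$. Then $\bigcap_{i \le n} b_iZ_i$ is infinite for general $b \in E$, so $b_nZ_n$ contains the curve $\bigcap_{i<n} b_iZ_i$. The general fibers of $E \to \prod_{i<n} A_i$ have dimension $N - 2$. After translating, we see that for general $g \in G^n$ the closed set
\[
B = \{ h \in G : C \subseteq hZ_n \}
\]
has dimension at least $N - 2$. Let $x \neq y$ be two solutions for $g$. Then $B \subseteq A_n(x) \cap A_n(y)$, and equality holds by Proposition \ref{prop:pairs} and Lemma \ref{lem:two}. So $g_n \in B$, which is absurd, as there are only finitely many solutions.
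\end{proof}

It follows that $q$ has the local form $(t_1, t_2, \ldots) \mapsto (t_1^2, t_2, \ldots)$ at $(o, b)$ for general $b \in E$. By \eqref{eq:dq}, the hyperplane $T_b\Delta$ is the kernel of a covector $(\xi_1, \ldots, \xi_n)$ with $\xi_i \in \gamma_i(b_i)$ and $\sum \xi_i = 0$. All $\xi_i$ are nonzero by Lemma \ref{lem:E}. Viewing $T_{b_i}G$ as the $i$-th summand of $T_bG^n$, we obtain
\begin{equation}
\label{eq:tangent}
T_b\Delta \cap T_{b_i}G = T_{b_i}A_i \quad \text{for all } i .
\end{equation}

\subsection{Uniqueness of the Degenerate Solution}

Call $(y, g) \in \ol I$ \emph{degenerate} unless $y \in X$ and the $g_iZ_i$ are smooth and transversal at $y$. The degenerate points form a proper closed $G$-stable subset of $\ol I$, and $q$ is a local isomorphism outside it. For a smooth point $a \in A_i$, put
\[
\Phi_i(a) = \{ y \in \ol X : a \text{ is a smooth point of } A_i(y) \text{ and } T_aA_i(y) = T_aA_i \} .
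\]

\begin{lemma}
\label{lem:contact}
Let $b \in E$ be general and $(y, b) \in \ol I$ degenerate. Then $y \in \Phi_i(b_i)$ for all $i$, with at most one exception.
\end{lemma}
\begin{proof}
As $G \cdot E$ is dense in $\Delta$, we may regard $b$ as a general point of $\Delta$. Then $(y, b)$ is a general point of a prime divisor $\Em' \subseteq \ol I$ which consists of degenerate points and dominates $\Delta$. We have $\dim \Em' = nN - 1$, and the fiber $\Em'_y$ of $\Em'$ over $y$ lies in $\prod A_i(y)$. By \eqref{eq:tangent}, it suffices to show, with at most one exception, that $A_i(y)$ is smooth at $b_i$ and that $T_{b_i}A_i(y) \subseteq T_b\Delta$. There are three cases.

If $y \notin X$, then $\dim \Em'_y \ge n(N-1)$. So $\Em'_y$ is a union of components of $\prod A_i(y)$, and $b$ is a general point of one of them. As $\Em'_y \subseteq \Delta$, the claim holds for all $i$.

If $y \in X$ is a singular point of $b_jZ_j$, then $\Em'_y$ has dimension $n(N-1) - 1$ and lies in $\operatorname{Sing} A_j(y) \times \prod_{i \neq j} A_i(y)$. It is a union of components of this product, and the claim holds for $i \neq j$.

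Otherwise, all $A_i(y)$ are smooth at $b_i$, and $dq$ is not surjective at the smooth point $(y, b)$ of $I$. Its image contains $T_b\Delta$, because $\Em' \to \Delta$ is generically smooth. So the image equals $T_b\Delta$, and it contains all $T_{b_i}A_i(y)$.
\end{proof}

\begin{lemma}
\label{lem:Phi}
For $i \ge 2$ and general $a \in A_i$, we have $\dim \Phi_i(a) \le n - 3$.
\end{lemma}
\begin{proof}
The pairs $(y, g) \in \ol X \times G$ such that $g$ is a smooth point of $A_i(y)$ form a constructible set of dimension at most $n + N - 1$. Map it to $G \times \Pd(\gf^*)$ by sending $(y,g)$ to $g$ and the annihilator of $g^{-1}T_gA_i(y)$. This map is equivariant for the action of $G$ on the first factor. The sets $\Phi_i(a)$ are fibers over $G \times \Gamma'_{Z_i}$, and for general $a$ they are translates of general such fibers. Since $\dim \Gamma'_{Z_i} \ge 2$ by Lemma \ref{lem:leftright}, their dimension is at most $(n + N - 1) - (N + 2)$.
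\end{proof}

\begin{lemma}
\label{lem:XJ}
For $J \subseteq [n]$, the set $X_J = \{ y \in \ol X : A_j \subseteq A_j(y) \text{ for all } j \in J \}$ has dimension at most $n - r(J)$. Moreover, $X_{[n]} = \{o\}$.
\end{lemma}
\begin{proof}
We have $X_J \cap X = H_J/H$. Consider the pairs $(x, y) \in X \times (\ol X \setminus X)$ with $A_j(x) \subseteq A_j(y)$ for all $j \in J$. As $A_j(y)$ has finitely many components, $y$ determines the image of $x$ in $G/H_J$ up to finitely many choices. So these pairs form a $G$-stable set of dimension at most $(n-1) + (n - r(J))$. Its fiber over $x = o$ is $X_J \setminus X$, which therefore has dimension at most $n - 1 - r(J)$. For $J = [n]$, it is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fold}]
It remains to show that for general $b \in E$, the only degenerate point over $b$ is $(o, b)$. Suppose not. Then there is an irreducible locally closed set $\Ym \subseteq (\ol X \setminus \{o\}) \times E$ of degenerate points which dominates $E$. After shrinking $\Ym$, the set $J = \{ j : A_j \subseteq A_j(y) \}$ is the same for all $(y, b) \in \Ym$. By Lemma \ref{lem:XJ}, $J \neq [n]$. For $j \notin J$, the point $b_j$ lies in $A_j \cap A_j(y)$, which has dimension at most $N - 2$.

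If $J \neq \emptyset$, then by Lemma \ref{lem:XJ} the image of $\Ym$ in $\prod_{j \notin J} A_j$ has dimension at most
\[
n - r(J) + (n - |J|)(N - 2) < (n - |J|)(N - 1) .
\]
But $E$ dominates this product by Lemma \ref{lem:E}.

So $J = \emptyset$. As $n \ge 3$, Lemma \ref{lem:contact} gives, after shrinking $\Ym$ again, an index $i \ge 2$ with $y \in \Phi_i(b_i)$ on $\Ym$. We choose first $b_i$, then $y$, and then the other $b_j$. By Lemma \ref{lem:Phi},
\[
\dim \Ym \le (N - 1) + (n - 3) + (n-1)(N-2) = n(N-1) - 2 < \dim E .
\]
This contradiction completes the proof.
\end{proof}

\section{Spherical Homogeneous Spaces}
\label{sec:spherical}

Let $G$ be reductive with Borel subgroup $B$, and let $H$ be spherical. Passing to a finite cover, we assume that $\C[G]$ is factorial. As in \cite{Hofscheier}, $\Mm$ is the weight lattice of $G/H$, $\Nm$ its dual, $\Sigma$ the set of spherical roots, and $\Dm$ the set of colors with the map $\rho \colon \Dm \to \Nm$. The colors moved by a simple root $\alpha$ form the set $\Dm(\alpha)$.

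By \cite[Theorem 1.2]{Hofscheier}, $\Hm_H$ is in bijection with the combinatorially defined set of \emph{distinguished pairs} $(\Mmt, \Dm^1)$. Here $\Mmt$ is the weight lattice of $G/\Ht$, and $\Dm^1$ is the set of colors which dominate $G/\Ht$. The spherical roots $\widetilde\Sigma$ of $G/\Ht$ are the primitive ray generators in $\Mmt$ of $\operatorname{cone}(\Sigma) \cap \Mmt_{\mathbb Q}$. Moreover,
\[
\dim G/\Ht = \rk \Mmt + \dim G/\widetilde P ,
\]
where $\widetilde P$ is the parabolic subgroup defined by the simple roots $\alpha$ with $\Dm(\alpha) \subseteq \Dm^1$. The next statement computes the other side $k(\Ht)$ of our inequalities.

Let $\phi \in \C[G]$ be an equation of $\pi^{-1}(Z)$. Its left translates span a multiplicity-free $G$-module. Let $\Lambda_Z$ be the set of its highest weights, with highest weight vectors $s_\lambda$. Each $s_\lambda$ defines a divisor $\delta_\lambda$ on $X$, which is a sum of colors.

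\begin{prop}
Fix $\lambda_0 \in \Lambda_Z$. The divisor $Z$ descends to $G/\Ht$ if and only if
\begin{enumerate}
\item $\lambda - \lambda_0 \in \Mmt$ for all $\lambda \in \Lambda_Z$,
\item no color of $\Dm^1$ occurs in $\delta_{\lambda_0}$, and
\item the two colors of $\Dm(\alpha)$ have equal multiplicity in $\delta_{\lambda_0}$ for every simple root $\alpha \in \Sigma$ with $2\alpha \in \widetilde\Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
The units of $\C[G]$ are scalar multiples of characters. So a function has a right $\Ht$-stable divisor if and only if it is a right $\Ht$-eigenvector. Hence $Z$ descends if and only if all $s_\lambda$ are eigenvectors of the same weight. Equivalently, $\delta_{\lambda_0}$ is a pullback from $G/\Ht$, and all $s_\lambda/s_{\lambda_0}$ are $\Ht$-invariant. The latter condition is (1).

By \cite[Proposition 4.1]{Hofscheier}, the pullback of a color of $G/\Ht$ is a single color, except that it is the sum of the two colors of $\Dm(\alpha)$ in the situation of (3). The colors which occur in these pullbacks are those outside $\Dm^1$. So the former condition amounts to (2) and (3).
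\end{proof}

The fundamental group is also given by the Luna datum. The open $B$-orbit is the product of a torus and an affine space, and its fundamental group is $\Nm$. A small loop around a color $D$ has the class $\rho(D)$. Thus
\[
\Pi = \Nm / \langle \rho(\Dm) \rangle .
\]
In particular, $\Pi$ is abelian, and the number in Corollary \ref{cor:count} is the index of $\operatorname{diag}(\Pi) + \prod \Pi_{Z_i}$ in $\Pi^k$. In Theorem \ref{thm:galois}, the group $\Hh/H^\circ$ is a quotient of $\pi_1(G/\Hh)$, and so it is abelian as well. Hence $H$ is normal in $\Hh$. Comparing the open $B$-orbits shows that $F$ is dual to $\Mm/\widehat\Mm$, where $\widehat\Mm$ is the weight lattice of $G/\Hh$.

\subsection{Examples}

In Examples \ref{ex:maximal} and \ref{ex:group}, no condition on the divisors remains. Example \ref{ex:theta} concerns a group which is not affine. Example \ref{ex:split} illustrates Corollary \ref{cor:count}, and Example \ref{ex:conics} shows that developable divisors are a true obstruction.

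\begin{example}
\label{ex:maximal}
Let $G$ be as in Corollary \ref{cor:sc}, and let $H$ be connected and maximal among proper closed subgroups. This includes flag varieties of Picard number $1$ and the symmetric space $F_4/\mathrm{Spin}_9$. General translates of any $k < n$ prime divisors have irreducible intersection, and any $n$ prime divisors have symmetric Galois group.
\end{example}

\begin{example}
\label{ex:group}
Let $G_0$ be simple and simply connected, not of type $\mathsf A_1$, $\mathsf A_2$, $\mathsf B_2$, and let $G = G_0 \times G_0$ act on $X = G_0$. The proper subgroups containing the diagonal correspond to the subgroups of the center of $G_0$. So general two-sided translates of any $k < \dim G_0$ prime divisors have irreducible intersection. For $k = \dim G_0$, Theorem \ref{thm:galois} applies, and $F$ is the group of central elements which preserve all $Z_i$.
\end{example}

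\begin{example}
\label{ex:theta}
Let $(X, \Theta)$ be an indecomposable principally polarized abelian variety of dimension $n \ge 3$. Then $H_\Theta$ is trivial, so $\Theta$ is not developable by Proposition \ref{prop:developable}. It is normal \cite{EinLazarsfeld}, and hence unsplit by the Lefschetz theorem. The Galois group of the $n!$ intersection points of $n$ general translates of $\Theta$ is therefore $\Sym_{n!}$. This holds for every such $X$, including Jacobians.
\end{example}

\begin{example}
\label{ex:split}
Let $X = \mathrm{PGL}_m$ with $m \ge 4$ and the two-sided action, and let $Z$ be the image of the hypersurface $x_{11} = 1$ of $\mathrm{SL}_m$. Then $\Pi = \Z/m$ and $\Pi_Z = 0$. For $k < m^2 - 1$, the intersection of $k$ general translates of $Z$ has $m^{k-1}$ components.
\end{example}

\begin{example}
\label{ex:conics}
The following configuration is classical. Let $X = \mathrm{PGL}_3/\mathrm{PO}_3$ be the space of smooth plane conics, so that $n = 5$ and $\Hm_H = \{H, G\}$. Consider the four conditions of passing through points $p_1, p_2$ and of being tangent to lines $\ell_1, \ell_2$. The group $\Pi = \Z/3$ is generated by a loop around the discriminant cubic. The hyperplane of conics through a point meets that cubic transversally somewhere, so the point conditions are unsplit. By duality, so are the line conditions. The inequalities of Theorem \ref{thm:bertini}~(2) hold. However, all four Gauss images equal the curve of evaluations at the points of the conic $o$.

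The conclusion of the theorem fails here. A conic tangent to both lines has an equation $\ell_1\ell_2 = u^2$, with a linear form $u$ which is unique up to sign. On the conics through $p_1$ and $p_2$, the regular function $u(p_1)u(p_2)$ has constant nonzero square, and it takes both possible values. So the intersection is reducible.
\end{example}

\end{document}
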